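\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\dv}{div}

\title{A short proof of global existence for the 3D inhomogeneous Navier--Stokes equations with density-dependent viscosity and large density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang, Li and Zhang proved that the Dirichlet problem for the three-dimensional inhomogeneous Navier--Stokes equations with viscosity $\mu\rho^\alpha$, $\alpha>1$, has a unique global strong solution when the initial density is large. We give a short proof of their full theorem. After a change of units, one unweighted energy inequality for $u_t$ replaces the hierarchy of time-weighted estimates. We quote only the local existence theorem of Cho and Kim and the classical estimate for the stationary Stokes system with constant viscosity. The resulting threshold is explicit in the data and does not involve an upper bound for the density.
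\end{abstract}

\section{Introduction}

An incompressible viscous fluid of variable density in a bounded smooth domain $\Omega\subset\mathbb R^3$ is governed by
\begin{equation}\label{ins}
\left\{\begin{array}{l}
\rho_t+\dv(\rho u)=0,\\
(\rho u)_t+\dv(\rho u\otimes u)+\nabla P-\dv\bigl(2\mu(\rho)D(u)\bigr)=0,\\
\dv u=0.
\end{array}\right.
\end{equation}
Here $\rho$ is the density, $u$ the velocity, $P$ the pressure, and $D(u)=\frac12(\nabla u+(\nabla u)^\top)$. We take the viscosity law
\begin{equation}\label{vis}
\mu(\rho)=\mu\rho^\alpha,\qquad \mu>0,\quad \alpha>1,
\end{equation}
and the initial and boundary conditions
\begin{equation}\label{bc}
(\rho,u)|_{t=0}=(\rho_0,u_0),\qquad u|_{\partial\Omega}=0.
\end{equation}

For constant viscosity, global strong solutions with small initial velocity go back to Ladyzhenskaya--Solonnikov \cite{LS}. For variable viscosity, Cho--Kim \cite{CK} constructed local strong solutions and gave a blow-up criterion. Nearly constant viscosities were studied by Desjardins \cite{Des} in two dimensions and by Abidi--Zhang \cite{AZ} in $\mathbb R^3$. Huang--Wang \cite{HW} and J.~Zhang \cite{Zh} showed that the Cho--Kim solution is global if $\|\nabla u_0\|_{L^2}$ is small, and He--Li--L\"u \cite{HLL} obtained a whole-space counterpart with exponential decay.

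Huang--Li--Zhang \cite{HLZ} found that under \eqref{vis} the initial velocity may be arbitrarily large, provided the density is large enough. Their theorem has since been extended to liquid crystal flows \cite{LMZ} and to micropolar fluids \cite{LQ}. The proof in \cite{HLZ} follows the time-weighted method of \cite{Hoff,HW}. It uses a regularity theory for the Stokes system with variable viscosity and five energy estimates: one for $u$, two for $\nabla u$ (with weights $1$ and $t$), and two for $u_t$ (with weights $t$ and $t^2$). Powers of the density are tracked through each of them. The aim of this paper is to prove the same theorem with one energy estimate.

Our starting point is the remark in \cite{HLZ} that large density means small Reynolds number. The usual nondimensionalization makes this exact. With
\begin{equation}\label{units}
m=\min_{\overline\Omega}\rho_0,\qquad \nu=\mu m^{\alpha-1},
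\end{equation}
it replaces $\mu$ by $1$ and the data by $(\rho_0/m,\,u_0/\nu)$, and leaves $\Omega$ unchanged. At this point global existence could be quoted from \cite{HW}, but the proof there consists of the same five estimates, and we do not use it. The rescaled data have two further properties when $m$ is large: the density is close to $1$ in $W^{1,q}$, and the velocity is small in $H^2$. These make a direct argument possible.

We write $\int f\,dx=\int_\Omega f\,dx$. The spaces $L^p$, $W^{k,p}$, $H^k$ and $H^1_0$ are taken over $\Omega$, and $H^1_{0,\sigma}$ consists of the divergence-free fields in $H^1_0$. Pressures are normalized to have mean zero. As in \cite{HLZ}, the exponent $q\in(3,6)$ is fixed throughout, and constants may depend on it.

The following is \cite[Theorem 1.1]{HLZ}, with an explicit threshold.

\begin{theorem}\label{global}
Let $\Omega\subset\mathbb R^3$ be a bounded smooth domain, and let $\mu>0$, $\alpha>1$ and $3<q<6$. There is a constant $\varepsilon=\varepsilon(\Omega,q,\alpha)>0$ with the following property. Suppose that $\bar\rho>1$, $C_0\ge1$,
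\begin{equation}\label{data}
\bar\rho\le\rho_0\le C_0\bar\rho,\qquad \rho_0\in W^{1,q},\qquad u_0\in H^1_{0,\sigma}\cap H^2,
\end{equation}
and
\begin{equation}\label{threshold}
\bar\rho\ge\Lambda_0\triangleq\max\left\{1,\ \frac{\|\nabla\rho_0\|_{L^q}}{\varepsilon},\ \Bigl(\frac{\|u_0\|_{H^2}}{\mu\varepsilon}\Bigr)^{\frac1{\alpha-1}}\right\}.
\end{equation}
Then \eqref{ins}--\eqref{bc} has a unique strong solution on $\Omega\times(0,\infty)$, and
\begin{equation}\label{reg}
\left\{\begin{array}{l}
\rho\in C([0,\infty);W^{1,q}),\qquad \rho_t\in C([0,\infty);L^q),\\
\nabla u,\,P\in C([0,\infty);H^1)\cap L^2(0,\infty;W^{1,q}),\\
\sqrt\rho\,u_t\in L^\infty(0,\infty;L^2),\qquad u_t\in L^2(0,\infty;H^1_0).
\end{array}\right.
\end{equation}
\end{theorem}

\begin{remark}
Unlike the threshold in \cite{HLZ}, the one in \eqref{threshold} does not depend on $C_0$. The proof also gives
\begin{equation}\label{decay}
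\|u(t)\|_{H^2}\le C\|u_0\|_{H^2}\exp(-c\mu\bar\rho^{\alpha-1}t),
\end{equation}
where $C,c>0$ depend only on $\Omega,q,\alpha$.
\end{remark}

We outline the proof, in the new units. Suppose that $\|\nabla\rho\|_{L^q}+\|\nabla u\|_{L^2}$, the quantity in the blow-up criterion, is small on $[0,T]$. Both the variation of the viscosity and the convection term can then be absorbed by the Stokes operator. This gives the \emph{linear} bound $\|\nabla u\|_{L^\infty}\le C\|\nabla u_t\|_{L^2}$. Consequently every error term in the evolution of $E=\int\rho|u_t|^2dx$ is a small multiple of the dissipation, and
\[
E'+\|\nabla u_t\|_{L^2}^2\le0.
\]
No source term remains, so no lower-order energy estimate is needed. Dividing by $E^{1/2}$ bounds $\|\nabla u_t\|_{L^2}$ in $L^1(0,T)$, without time weights. This controls $\int_0^T\|\nabla u\|_{L^\infty}dt$, hence $\nabla\rho$, and the smallness persists. No interpolation inequality is used.

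Several ingredients are borrowed. The continuity argument for $\|\nabla\rho\|_{L^q}$ and $\|\nabla u\|_{L^2}$, closed through $\|\nabla u\|_{L^1_tL^\infty_x}$, is that of \cite{HW,HLZ}. For homogeneous fluids, the use of the energy of $u_t$ to obtain small global solutions goes back to Kiselev--Ladyzhenskaya \cite{KL}; see also \cite[Chapter III]{Temam}. Treating a nearly constant viscosity as a perturbation is standard, and division by $E^{1/2}$ is the familiar way to show that a gradient trajectory has finite length. Our contribution is the observation that, for the data of Theorem \ref{global}, the estimate for $u_t$ closes by itself and yields all of \eqref{reg}.

\section{Preliminaries}

We quote two published results. The first is the local theory of Cho--Kim \cite{CK}, which is also restated in \cite[Theorem 1.1]{HW}. We need it only for positive densities.

\begin{lemma}[Cho--Kim]\label{local}
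Let $\rho_0\in W^{1,q}$, $\min\rho_0>0$, and $u_0\in H^1_{0,\sigma}\cap H^2$. Then \eqref{ins}--\eqref{bc} has a unique strong solution on a maximal interval $[0,T^*)$, $T^*>0$, such that for all $T<T^*$ and $3<s<q$,
\begin{equation}\label{locreg}
\left\{\begin{array}{l}
\rho\in C([0,T];W^{1,q}),\qquad \rho_t\in C([0,T];L^q),\\
\nabla u,\,P\in C([0,T];H^1)\cap L^2(0,T;W^{1,s}),\\
\sqrt\rho\,u_t\in L^\infty(0,T;L^2),\qquad u_t\in L^2(0,T;H^1_0).
\end{array}\right.
\end{equation}
If $T^*<\infty$, then
\begin{equation}\label{blowup}
\sup_{0\le t<T^*}\bigl(\|\nabla\rho\|_{L^q}+\|\nabla u\|_{L^2}\bigr)=\infty.
\end{equation}
\end{lemma}

The statement in \cite{CK} allows vacuum and therefore assumes that
\[
-\dv\bigl(2\mu(\rho_0)D(u_0)\bigr)+\nabla P_0=\sqrt{\rho_0}\,g
\quad\text{for some }(P_0,g)\in H^1\times L^2.
\]
For our data this holds with $P_0=0$, since the first term is in $L^2$ and $\min\rho_0>0$. It also assumes that the viscosity is $C^1$ and bounded away from zero on $[0,\infty)$. This is arranged by modifying \eqref{vis} below $\min\rho_0$. By Lemma \ref{transport} below, which does not use the momentum equation, the density never takes such values.

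The second result is due to Cattabriga \cite{Cat}; see also \cite[Theorem IV.6.1]{Galdi}.

\begin{lemma}[Cattabriga]\label{stokes}
Let $2\le p<\infty$ and $F\in L^p$. The problem
\[
-\Delta z+\nabla\Pi=F,\qquad \dv z=0,\qquad z|_{\partial\Omega}=0,\qquad \int\Pi\,dx=0
\]
has a unique solution $(z,\Pi)\in H^2\times H^1$, and
\[
\|z\|_{W^{2,p}}+\|\Pi\|_{W^{1,p}}\le C(\Omega,p)\|F\|_{L^p}.
\]
\end{lemma}

We write $z=SF$ for this solution. Next we recall the standard bound for a transported density.

\begin{lemma}\label{transport}
A solution in the class \eqref{locreg} satisfies $\min\rho(t)=\min\rho_0$ and
\begin{equation}\label{gradrho}
\|\nabla\rho(t)\|_{L^q}\le\|\nabla\rho_0\|_{L^q}\exp\Bigl(\int_0^t\|\nabla u\|_{L^\infty}d\tau\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $s>3$, the extension of $u$ by zero is a bounded divergence-free field in $L^1(0,T;W^{1,\infty}(\mathbb R^3))$. Its flow $X_t$ maps $\Omega$ onto itself and preserves measure. The Lipschitz constants of $X_t$ and $X_t^{-1}$ are at most the exponential in \eqref{gradrho}. Now $\rho\in W^{1,q}(\Omega\times(0,T))$ solves $\rho_t+u\cdot\nabla\rho=0$, so the chain rule for the bi-Lipschitz map $(x,t)\mapsto(X_t(x),t)$ gives $\rho(t)=\rho_0\circ X_t^{-1}$. Both claims follow.
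\end{proof}

Finally, we shall use the Sobolev and Morrey inequalities
\begin{equation}\label{sob}
\|f\|_{L^6}\le C\|\nabla f\|_{L^2}\ \ (f\in H^1_0),\qquad
\max f-\min f\le C\|\nabla f\|_{L^q}\ \ (f\in W^{1,q}),
\end{equation}
and the product estimate
\begin{equation}\label{prod}
\bigl\||g|\,|\nabla z|\bigr\|_{L^p}\le C\|g\|_{L^q}\|z\|_{W^{2,p}},\qquad p\in\{2,q\}.
\end{equation}
The latter holds because its left side is at most $\|g\|_{L^3}\|\nabla z\|_{L^6}$ if $p=2$, and at most $\|g\|_{L^q}\|\nabla z\|_{L^\infty}$ if $p=q$.

\section{A priori estimates}

In this section we assume the normalization
\begin{equation}\label{normal}
\mu=1,\qquad \min\rho_0=1.
\end{equation}
Let $(\rho,u,P)$ be the solution of Lemma \ref{local}, and fix $0<T<T^*$. The letters $C,C_1,C_2$ denote constants that depend only on $\Omega,q,\alpha$. In particular they are independent of $T$ and of the numbers $\delta,\varepsilon$ below. Define
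\begin{equation}
N(t)\triangleq\|\nabla\rho\|_{L^q}+\|\nabla u\|_{L^2},\qquad
E(t)\triangleq\int\rho|u_t|^2dx.
\end{equation}
Theorem \ref{global} will follow from the next proposition.

\begin{proposition}\label{key}
There are constants $0<4\varepsilon\le\delta\le1$, depending only on $\Omega,q,\alpha$, such that if
\begin{equation}\label{small}
\|\nabla\rho_0\|_{L^q}\le\varepsilon,\qquad \|u_0\|_{H^2}\le\varepsilon,
\end{equation}
and
\begin{equation}\label{boot}
N\le\delta\quad\text{on }[0,T],
\end{equation}
then $N\le\delta/2$ on $[0,T]$, and
\begin{equation}\label{bounds}
\sup_{[0,T]}\bigl(\|u\|_{H^2}^2+E\bigr)
+\int_0^T\bigl(\|u_t\|_{H^1}^2+\|u\|_{W^{2,q}}^2+\|P\|_{W^{1,q}}^2\bigr)dt
\le C\|u_0\|_{H^2}^2.
\end{equation}
\end{proposition}

We first record some consequences of \eqref{boot}. Lemma \ref{transport} and \eqref{sob} give $0\le\rho-1\le C\delta$ and $\|u\|_{L^6}\le C\delta$. Take $\delta\le1$ so small that $1\le\rho\le2$. Since $3<q<6$ and $\|\rho_t\|_{L^2}\le\|u\|_{L^6}\|\nabla\rho\|_{L^3}$, we then have
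\begin{equation}\label{coeff}
\|\rho^\alpha-1\|_{L^\infty}+\|\nabla\rho^\alpha\|_{L^q}+\|\rho u\|_{L^q}+\|\rho_t\|_{L^2}\le C\delta.
\end{equation}
Because $\dv u=0$, the momentum equation can be written as
\begin{equation}\label{pert}
-\Delta u+\nabla P=Lu-\rho u_t,
\end{equation}
where, at each time, $L$ is the linear operator
\[
Lz\triangleq(\rho^\alpha-1)\Delta z+2D(z)\nabla\rho^\alpha-\rho u\cdot\nabla z.
\]
By \eqref{locreg} and \eqref{prod}, the terms $\Delta u$, $\nabla P$ and $Lu$ are continuous in time with values in $L^2$. Hence $u_t\in C([0,T^*);L^2)$, and \eqref{pert} holds at every time, including $t=0$.

The first lemma shows that $u_t$ controls $u$ and $P$ linearly.

\begin{lemma}\label{elliptic}
If \eqref{boot} holds with $\delta$ small enough, then for every $t\in[0,T]$,
\begin{equation}\label{H2}
C^{-1}\|u\|_{H^2}\le E^{1/2}\le C\|u\|_{H^2},
\end{equation}
and for almost every $t\in[0,T]$,
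\begin{equation}\label{W2q}
\|\nabla u\|_{L^\infty}+\|u\|_{W^{2,q}}+\|P\|_{W^{1,q}}\le C\|\nabla u_t\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{prod} and \eqref{coeff},
\begin{equation}\label{Lsmall}
\|Lz\|_{L^p}\le C\delta\|z\|_{W^{2,p}},\qquad p\in\{2,q\}.
\end{equation}
For small $\delta$, the operator $SL$ therefore has norm at most $1/2$ on both $H^2$ and $W^{2,q}$. Equation \eqref{pert} says that $u=SLu-S(\rho u_t)$ in $H^2$, so
\[
u=-\sum_{k=0}^\infty(SL)^kS(\rho u_t),\qquad \|u\|_{H^2}\le C\|u_t\|_{L^2}\le CE^{1/2}.
\]
For almost every $t$ we have $u_t\in H^1_0\subset L^q$. The series then converges in $W^{2,q}$ too, and
\[
\|u\|_{W^{2,q}}\le C\|u_t\|_{L^q}\le C\|\nabla u_t\|_{L^2}.
\]
The rest of \eqref{W2q} follows from $W^{1,q}\subset L^\infty$ and from Lemma \ref{stokes} applied to \eqref{pert}.

Finally, $\int\nabla P\cdot u_t\,dx=0$ for almost every $t$, and so for every $t$ by continuity. Testing \eqref{pert} with $u_t$ gives
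\[
E=\int(\Delta u+Lu)\cdot u_t\,dx\le C\|u\|_{H^2}E^{1/2},
\]
which completes \eqref{H2}.
\end{proof}

The second lemma is the energy estimate.

\begin{lemma}\label{energy}
If \eqref{boot} holds with $\delta$ small enough, then $E$ is absolutely continuous on $[0,T]$ and
\begin{equation}\label{lyap}
E'+\|\nabla u_t\|_{L^2}^2\le0\quad\text{almost everywhere}.
\end{equation}
\end{lemma}

\begin{proof}
Write the momentum equation as
\begin{equation}\label{mom}
\rho u_t+f-\dv G+\nabla P=0,\qquad f=\rho u\cdot\nabla u,\quad G=2\rho^\alpha D(u).
\end{equation}
The time derivatives
\begin{align*}
f_t&=\rho_tu\cdot\nabla u+\rho u_t\cdot\nabla u+\rho u\cdot\nabla u_t,\\
G_t&=2\rho^\alpha D(u_t)+2\alpha\rho^{\alpha-1}\rho_tD(u)
\end{align*}
belong to $L^2(0,T';L^2)$ for all $T'<T^*$. Indeed, by \eqref{locreg}, $\rho$ and $u$ are bounded, $\rho_t\in L^\infty_tL^3_x$, $\nabla u\in L^\infty_tL^6_x$ and $u_t\in L^2_tH^1_x$. Differentiating \eqref{mom} in time and testing with $u_t$ gives
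\begin{equation}\label{identity}
\frac12E'+\int\Bigl(\frac12\rho_t|u_t|^2+f_t\cdot u_t+G_t:\nabla u_t\Bigr)dx=0.
\end{equation}

To justify this step, put $\partial^hg(t)=(g(t+h)-g(t))/h$ for small $h>0$. Apply $\partial^h$ to \eqref{mom} and test with $z=\partial^hu\in H^1_{0,\sigma}$. The result is
\[
\frac12\frac d{dt}\int\rho|z|^2dx
+\int\Bigl((\partial^h\rho)\,u_t(t+h)\cdot z-\frac12\rho_t|z|^2
+\partial^hf\cdot z+\partial^hG:\nabla z\Bigr)dx=0.
\]
As $h\to0$, we have
\begin{align*}
(z,\partial^h\rho)&\to(u_t,\rho_t)&&\text{in }C([0,T];L^2),\\
(z,u_t(\cdot+h))&\to(u_t,u_t)&&\text{in }L^2(0,T;H^1_0)\subset L^2(0,T;L^4),\\
(\partial^hf,\partial^hG)&\to(f_t,G_t)&&\text{in }L^2(0,T;L^2).
\end{align*}
We may thus integrate over any $[0,t]\subset[0,T]$ and pass to the limit. This shows that $E$ is absolutely continuous and satisfies \eqref{identity}.

Since $\rho\ge1$ and $u_t\in H^1_{0,\sigma}$, the first term of $G_t$ contributes
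\[
\int2\rho^\alpha|D(u_t)|^2dx\ge\int2|D(u_t)|^2dx=\|\nabla u_t\|_{L^2}^2.
\]
H\"older's inequality, applied to the other five terms in \eqref{identity}, yields
\begin{align*}
\frac12E'+\|\nabla u_t\|_{L^2}^2
&\le C\bigl(\|\rho_t\|_{L^2}+\|\nabla u\|_{L^2}\bigr)\|u_t\|_{L^4}^2
+C\|u\|_{L^4}\|u_t\|_{L^4}\|\nabla u_t\|_{L^2}\\
&\quad+C\|\rho_t\|_{L^2}\|\nabla u\|_{L^\infty}
\bigl(\|u\|_{L^4}\|u_t\|_{L^4}+\|\nabla u_t\|_{L^2}\bigr).
\end{align*}
The norms $\|\rho_t\|_{L^2}$, $\|\nabla u\|_{L^2}$ and $\|u\|_{L^4}$ are at most $C\delta$. By \eqref{sob} and \eqref{W2q}, the norms $\|u_t\|_{L^4}$ and $\|\nabla u\|_{L^\infty}$ are at most $C\|\nabla u_t\|_{L^2}$. The right side is therefore at most $C\delta\|\nabla u_t\|_{L^2}^2$, and \eqref{lyap} follows once $C\delta\le1/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Fix $\delta$ so that Lemmas \ref{elliptic} and \ref{energy} apply. Integrating \eqref{lyap} and using \eqref{H2} and \eqref{W2q} gives \eqref{bounds}.

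Poincar\'e's inequality and $\rho\le2$ give
\begin{equation}\label{poincare}
E^{1/2}\le C_1\|\nabla u_t\|_{L^2}.
\end{equation}
Hence, as long as $E>0$, \eqref{lyap} implies
\[
\|\nabla u_t\|_{L^2}\le C_1E^{-1/2}\|\nabla u_t\|_{L^2}^2\le-2C_1\bigl(E^{1/2}\bigr)'.
\]
If $E$ reaches zero, then $u_t$ vanishes from that time on, because $E$ is nonincreasing. In either case \eqref{W2q} and \eqref{H2} yield
\begin{equation}\label{lip}
\int_0^T\|\nabla u\|_{L^\infty}dt\le C\int_0^T\|\nabla u_t\|_{L^2}dt
\le CE(0)^{1/2}\le C\|u_0\|_{H^2}.
\end{equation}
Now bound $\|\nabla\rho\|_{L^q}$ by \eqref{gradrho} and \eqref{lip}, and bound $\|\nabla u\|_{L^2}$ by \eqref{bounds}. Under \eqref{small} we obtain
\[
N\le\varepsilon e^{C_2\varepsilon}+C_2\varepsilon\quad\text{on }[0,T].
\]
Choose $\varepsilon\in(0,\delta/4]$ so that the right side is at most $\delta/2$.
\end{proof}

\section{Proof of Theorem \ref{global}}

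Take $\varepsilon$ and $\delta$ from Proposition \ref{key}. With $m\ge\bar\rho$ and $\nu$ as in \eqref{units}, set
\begin{equation}\label{scale}
\rho(x,t)=m\,\tilde\rho(x,\nu t),\quad
u(x,t)=\nu\,\tilde u(x,\nu t),\quad
P(x,t)=m\nu^2\tilde P(x,\nu t).
\end{equation}
Each term of the mass equation acquires the factor $m\nu$. Each term of the momentum equation acquires the factor $m\nu^2=\mu m^\alpha\nu$. So $(\rho,u,P)$ solves \eqref{ins}--\eqref{bc} if and only if $(\tilde\rho,\tilde u,\tilde P)$ solves the same problem with $\mu=1$ and data $\tilde\rho_0=\rho_0/m$, $\tilde u_0=u_0/\nu$. Clearly $\min\tilde\rho_0=1$. Since $\alpha>1$, condition \eqref{threshold} gives
\[
\|\nabla\tilde\rho_0\|_{L^q}\le\frac{\|\nabla\rho_0\|_{L^q}}{\bar\rho}\le\varepsilon,
\qquad
\|\tilde u_0\|_{H^2}\le\frac{\|u_0\|_{H^2}}{\mu\bar\rho^{\alpha-1}}\le\varepsilon.
\]
The class \eqref{reg} is preserved by \eqref{scale}. We may therefore drop the tildes and assume \eqref{normal} and \eqref{small}.

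Let $(\rho,u,P)$ be the maximal solution of Lemma \ref{local}. The function $N$ is continuous on $[0,T^*)$, and $N(0)\le2\varepsilon<\delta$. If $N$ took the value $\delta$ for the first time at some $T<T^*$, Proposition \ref{key} would give $N(T)\le\delta/2$, a contradiction. Thus $N<\delta$ on $[0,T^*)$, and \eqref{blowup} forces $T^*=\infty$.

Estimate \eqref{bounds} now holds for every $T$. Letting $T\to\infty$ gives all the $L^2$ and $L^\infty$ bounds on $(0,\infty)$ in \eqref{reg}, including those in $W^{1,q}$. The continuity statements in \eqref{reg} and uniqueness are part of Lemma \ref{local}. This proves Theorem \ref{global}.

Lastly, \eqref{lyap} and \eqref{poincare} give $E(t)\le E(0)e^{-t/C_1^2}$. By \eqref{H2} and \eqref{scale}, this yields \eqref{decay} in the original variables. \qed

\end{document}
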